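\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\sa}{\mathsf a}
\newcommand{\sn}{\mathsf n}
\newcommand{\snb}{\overline{\mathsf n}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
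\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the cubic moment bound]{A short proof of the cubic moment bound for specified local component families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hu, Petrow and Young on the cubic moment of central $L$-values over families of $\PGL_2/\Q$ automorphic representations with prescribed local components. A single argument in the Kirillov model treats principal series, special and supercuspidal components at every prime, including $2$. We use no Petersson/Bruggeman--Kuznetsov formula, local Langlands correspondence, approximate functional equation or Bessel function asymptotics. The bound obtained is of Lindel\"of-on-average strength in spectral windows of length one, uniformly in the level and the spectral parameter.
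\end{abstract}
\maketitle

\section{Introduction}
\subsection{Statement of results}
Let $\pi$ be a cuspidal automorphic representation of $\PGL_2/\Q$ with analytic conductor $C$. The convexity bound for $L(1/2,\pi)$ is $C^{1/4+\eps}$, and the Weyl bound is $C^{1/6+\eps}$. These central values are non-negative. The Weyl bound therefore follows if $\pi$ belongs to a family of about $C^{1/2}$ forms on which the mean of $L(1/2,\cdot)^3$ is $O(C^\eps)$. Hu, Petrow and Young \cite{HPY} established such a mean value estimate for the families cut out by prescribing the local component at each ramified prime. Our purpose is to prove their theorem by a much shorter route.

Let $Q=\prod_p p^{\alpha_p}$ be square-full and put
\[
q=\prod_{p\mid Q}p^{\lceil \alpha_p/2\rceil}.
\]
For each $p\mid Q$ let $\sigma_p$ be an irreducible unitary generic representation of $\PGL_2(\Q_p)$ of conductor $p^{\alpha_p}$. Let $\sigma_p[0]$ be its neighborhood in the sense of \cite{HPY}, recalled in Section \ref{sec:local}. We consider the automorphic representations $\pi$ that have $\pi_p\in\sigma_p[0]$ for $p\mid Q$ and are unramified at the other primes. They are either cuspidal, or unitary Eisenstein series $\chi|\cdot|^{it}\boxplus\chi^{-1}|\cdot|^{-it}$ with $\chi$ a primitive Dirichlet character. In the second case $L(1/2,\pi)=|L(1/2+it,\chi)|^2$. The spectral parameter $s_\pi$ is $it$ for Laplace eigenvalue $1/4+t^2$, and $(\kappa-1)/2$ for holomorphic forms of weight $\kappa$.

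\begin{theorem}\label{thm:main}
Let $\pi$ and $\chi$ run over the cuspidal representations and the characters just described. For all $T\ge1$ we have
\[
\sum_{T-1\le|s_\pi|\le T}L(1/2,\pi)^3+\sum_\chi\int_{T-1\le|t|\le T}|L(1/2+it,\chi)|^6\,dt\ll_\eps (qT)^{1+\eps}.
\]
\end{theorem}

A \emph{local component family} $\cF$ is obtained by restricting $s_\pi$ to a set $\Pi_\infty$. This set is either a window of radius $T^{\eps_0}$ about $T$ or $iT$, of Plancherel measure $|\Pi_\infty|\asymp T^{1+\eps_0}$, or the holomorphic or Maass spectrum up to height $T$, with $|\Pi_\infty|\asymp T^2$. Write $\mathcal M(\cF)$ for the cubic moment over $\cF$, including the Eisenstein series. Summing Theorem \ref{thm:main} over windows gives the following.

\begin{corollary}\label{cor:main}
For every local component family, $\mathcal M(\cF)\ll_\eps(q|\Pi_\infty|)^{1+\eps}$. Every cuspidal $\pi$ of square-full conductor $Q$ satisfies $L(1/2,\pi)\ll_\eps(q(1+|s_\pi|))^{1/3+\eps}$.
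\end{corollary}

This contains \cite[Thm.\ 1.1, Cor.\ 1.2]{HPY}, and the smoothly weighted version \cite[Thm.\ 3.1]{HPY} follows in the same way. There the moment bound is obtained in general with an unspecified power of $|\Pi_\infty|$. It is obtained in the form above when $T\ge Q^\delta$, and is then written as $|\cF|^{1+\eps}$ by means of the Weyl law. We need neither $T\ge Q^\delta$ nor the hypothesis of \cite{HPY} that $\alpha_2=0$ or $\alpha_2\ge1000$.

Besides the standard theory of automorphic forms on $\GL_2$, we quote three results, all of which \cite{HPY} also relies on: the non-negativity of central values, the fourth moment of Dirichlet $L$-functions along cosets \cite{PY23}, and, when $\alpha_p=2$, the work of Deligne and Katz on exponential sums. The case $Q=1$ has no local components to specify. As in \cite{HPY}, we take it from earlier work: see \cite{Ivic} for Maass forms and \cite{Peng,Frolenkov} for holomorphic forms, while the integral is covered by the Weyl bound for $\zeta$. From now on $Q>1$.

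\subsection{Related works}
The method of the cubic moment is due to Conrey and Iwaniec \cite{CI}. Families with no supercuspidal component were treated in \cite{CI,Young,PY20,PY23}. The proof in \cite{HPY} combines the archimedean analysis of \cite{Young,PY20} with the trace formula of \cite{HPYtrace}, and then estimates five-dimensional character sums in many cases. Wu \cite{WuLocal} gave another treatment of the local problem for odd $p$, using Bessel functions and the parametrization of $\sigma_p$ by characters of quadratic algebras. For conductor $p^3$, Yang \cite{Yang} has since reached the Weyl exponent by a fourth moment.

The identity in Section \ref{sec:geom} is a version of Motohashi's formula \cite{Motohashi}; see also \cite[\S4.5]{MV} and \cite{NelsonCubic}. The idea of deriving it by integrating a sum over $2\times2$ matrices against diagonal tori belongs to Bruggeman--Motohashi \cite{BM} and Wu \cite{WuMotohashi}, and it was applied to Weyl bounds in \cite{BFW,WuXi}. We reach it through the relative trace formula for the split torus (cf.\ \cite{RR}), summing a twisted second moment over the twist as in \cite{Frolenkov}.

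The vectors $v_y$ of Section \ref{sec:padic} are variants of the microlocal lifts of Nelson \cite{NelsonQUE} and the minimal vectors of Hu--Nelson--Saha \cite{HNS}; see also \cite{AT}. Nelson \cite{NelsonCubic} used microlocalized vectors for the cubic moment in principal series families. Our archimedean vector is modeled on those of \cite{NV,BJN}. The role of hypergeometric sums was recognized by Xi and Wu \cite{Xi,WuXi}, and the comparison of ranks in Section \ref{sec:AG} also occurs in \cite{HPY}. The use of cosets to control exceptional characters is due to Petrow and Young \cite{PY23}. Our contribution is the direct estimation of the local weights, without classifying the representations or evaluating their matrix coefficients (except over $\Fp$).

\subsection{Overview of the proof}
We integrate an automorphic kernel over the diagonal torus in both variables, which produces $L(1/2,\pi)^2$ on the spectral side. A Dirichlet series of Hecke operators supplies the third factor. The geometric side is then a sum over all integer matrices $\mat abcd$, with a weight that depends essentially on $x=bc/ad$. Expanding this weight in characters of $x$ separates the four entries, and we arrive at
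\[
\sum_{\psi\bmod q}\int|L(1/2+it,\psi)|^4\times(\text{local weights})\,dt.
\]
There are three further terms, and trivial bounds suffice for all of them.

The weight at $p$ is an average of $\psi(x(g))\langle\sigma_p(g)v,v\rangle$, where $v$ is a translate of the newvector. In the Kirillov model $v$ is the indicator function of $\Z_p^\times$, and we split it into the indicator functions $v_y$ of residue classes. The key observation, Lemma \ref{lem:eigen}, is that each $v_y$ is an eigenvector for a fairly large subgroup, for a reason that depends only on the conductor of $\sigma_p$. Averaging over this subgroup leaves two quadratic Gauss sums and a quadratic congruence for $x$. Bessel's inequality does the rest. At the real place the analogue of $v_y$ is a bump function, and the second derivative test is enough.

\section{Background tools}
\subsection{Notation}
Let $G=\PGL_2$ and
\[
\sa(y)=\mat y001,\qquad \sn(u)=\mat 1u01,\qquad \snb(u)=\mat 10u1.
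\]
The entries of a matrix $g$ or $\gamma$ are always called $\mat abcd$, and $x(g)=bc/ad$. The groups $G(\Z_p)$ and $\Z_p^\times$ have volume $1$, and $d^\times y=dy/|y|$ on $\R^\times$. We write $\E$ for a mean with respect to Haar measure, $\varphi$ for Euler's function, and $e_{p^k}(u)=\exp(2\pi i\{u/p^k\}_p)$ for $u\in\Q_p$. The number $\eps>0$ is small. Implied constants may depend on $\eps$ and on orders of derivatives, but never on $p$, $\sigma_p$ or $T$.

\subsection{Local representations}\label{sec:local}
An irreducible unitary representation of $G$ over $\R$ or $\Q_p$ is one-dimensional or generic. In the generic case it has a Kirillov model on $L^2(d^\times y)$. Here $\sa(u)$ acts by $W(y)\mapsto W(uy)$, and $\sn(u)$ acts as multiplication by $\theta(uy)$, for a chosen non-trivial additive character $\theta$. Smooth compactly supported functions on the multiplicative group are smooth vectors \cite{JL}, \cite[\S3]{JS}. Changing $\theta$ dilates $W$, which affects neither $\|W\|$ nor $\int W\,d^\times y$.

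We use the theory of newvectors \cite{Casselman}. A generic irreducible representation of $\GL_2(\Q_p)$ of conductor $p^\alpha$ has a space of $K_1(p^n)$-fixed vectors of dimension $\max(0,n-\alpha+1)$. For $\theta=e_{p^0}$ the newvector $W_0$ may be normalized by $W_0(1)=1$. If the central character is trivial, then $W_0$ is fixed by $K_0(p^\alpha)$ and is an eigenvector of $\mat01{p^\alpha}0$. If in addition $\alpha\ge2$, then the local $L$-factor is $1$ and $W_0=1_{\Z_p^\times}$.

If $\sigma$ is supercuspidal, $\sigma[0]$ consists of $\sigma$ and its unramified quadratic twist. Otherwise $\sigma$ is a constituent of the representation induced from some $(\chi,\chi^{-1})$. In that case $\sigma[0]$ consists of the unitary generic constituents that arise when $\chi$ is replaced by its unramified twists. In both cases the members of $\sigma[0]$ have the same restriction to $G(\Z_p)$, apart from one-dimensional summands factoring through the determinant.

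\subsection{Global representations}
Let $\pi$ be cuspidal or unitary Eisenstein, of conductor $Q$, with Hecke eigenvalues $\lambda_\pi(n)$. Let $\Theta\in\pi$ have Whittaker function $W\otimes\bigotimes_pW_{0,p}$. The Rankin--Selberg method gives $\|\Theta\|^2=\|W\|^2/\omega_\pi$, where in the Eisenstein case the norm is that of the induced model \cite[Lem.\ 2.2.3]{MV}. The standard upper bounds for $L(1,\pi,\mathrm{Ad})$ and $L(1+2it,\chi^2)$ give
\begin{equation}\label{eq:omega}
\omega_\pi\gg(Q(1+|s_\pi|))^{-\eps}\times\begin{cases}1,&\pi\text{ cuspidal},\\ \min(1,t^2),&\pi\text{ Eisenstein};\end{cases}
\end{equation}
see \cite{Iwaniec} and \cite[\S2]{PY20}. We have $L(1/2,\pi)\ge0$ by \cite{Guo}.

\subsection{Coset fourth moment}
\begin{theorem}[{\cite[Thm.\ 1.4]{PY23}}]\label{thm:coset}
Let $\psi_1$ be primitive modulo $q_1$, and suppose that $q_2\mid q_1$ and $q_1^2\mid q_2^3$. For $X\ge1$,
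\[
\int_{-X}^X\sum_{\psi\bmod q_2}|L(1/2+it,\psi_1\psi)|^4\,dt\ll q_2X(q_1X)^\eps.
\]
\end{theorem}

\section{Broad overview}
\subsection{The test functions}
Let $F=\prod_{p\mid q}F_p$ be a function on $M_2(\Z/q\Z)$. Assume that it is supported on invertible matrices and is invariant on both sides under invertible diagonal matrices. Let $f_p$ be the function on $G(\Q_p)$ that equals $F_p$ on $G(\Z_p)$ and vanishes elsewhere. For $\psi$ modulo $q$ and $\real w,\real z>1$, put
\[
F_\psi(\gamma)=\frac1{\varphi(q)}\sum_{u\bmod q}\overline\psi(u)F\mat a{ub}cd,\qquad
Z_\psi(w,z)=\sum_{a,b,c,d\ge1}\frac{F_\psi(\gamma)}{(ad)^w(bc)^z}.
\]
Then $F=\sum_\psi F_\psi$. Multiplying $b$ or $c$ by a unit $u$ multiplies $F_\psi$ by $\psi(u)$, and doing the same to $a$ or $d$ multiplies it by $\overline\psi(u)$. Hence
\begin{equation}\label{eq:Zfactor}
Z_\psi(w,z)=L(w,\overline\psi)^2L(z,\psi)^2\sum_{a,b,c,d\mid q^\infty}\frac{F_\psi(\gamma)}{(ad)^w(bc)^z},
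\end{equation}
which continues $Z_\psi$ to $\real w,\real z>0$.

\begin{lemma}\label{lem:fin}
There is such a function $F$, with $|F|\ll q^{1+\eps}$, that has the following properties.
\begin{enumerate}
\item Each $f_p$ is a self-adjoint idempotent. For $\pi_p$ irreducible and unitary, either $\pi_p(f_p)=0$, or $\pi_p$ is generic of conductor $p^{\alpha_p}$ and $\pi_p(f_p)$ projects onto the line through $\pi_p(\sa(q))W_0$. The second alternative holds for $\pi_p\in\sigma_p[0]$.
\item For all $\gamma$ we have $\sum_{u\bmod q}F(\sn(u)\gamma)=\sum_{u\bmod q}F(\snb(u)\gamma)=0$.
\item For $X\ge1$ we have $\int_{-X}^X\sum_{\psi}|Z_\psi(1/2-it,1/2+it)|\,dt\ll(qX)^{1+\eps}$.
\end{enumerate}
\end{lemma}

Given $f_0\in C_c^\infty(G(\R))$, let $f_\infty=f_0*f_0^*$, where $f_0^*(g)=\overline{f_0(g^{-1})}$. Define
\[
h(\pi_\infty)=\sum_W\Big|\int_{\R^\times}(\pi_\infty(f_0)W)(y)\,d^\times y\Big|^2,
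\]
where $W$ runs over an orthonormal basis of smooth vectors in the Kirillov model. Define also
\begin{gather*}
\Phi(b,c)=\int_0^\infty f_\infty\big(\sa(y)\mat1bc1\big)\,d^\times y,\qquad \Phi_s(b,c)=\frac{\Phi(b,c)}{(1-bc)^{1+s}},\\
H_\psi(s,z)=\iint_{\R^2}\Phi_s(b,c)\,\psi(\sgn bc)\,|bc|^{z-1}\,db\,dc\qquad(\real z>0).
\end{gather*}

\begin{lemma}\label{lem:arch}
Let $T\ge1$ and $\eta=\pm1$. There is an $f_0$ such that $f_\infty$ is supported on matrices whose entries are within $1/10$ of those of the identity, and
\begin{enumerate}
\item $h(\pi_\infty)\gg1$ whenever $\eta s_\pi^2\le0$ and $T-1\le|s_\pi|\le T$;
\item $\partial_b^i\partial_c^j\Phi\ll T^{1+i+j}$ for all $i,j\ge0$;
\item $H_\psi(0,1/2+it)\ll T^{1/2}(1+|t|)^{-1/2}\log(T(2+|t|))$.
\end{enumerate}
\end{lemma}

In particular $\Phi$ is supported in $|b|,|c|\le1/2$. We prove these two lemmas in Sections \ref{sec:padic}--\ref{sec:arch}. Until then, $F$ and $f_0$ are the functions they provide.

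\subsection{The spectral side}
Let $f=f_0\otimes\bigotimes_pf_p$, with $f_p=1_{G(\Z_p)}$ for $p\nmid q$. For $y>0$ we regard $\sa(y)$ as an element of $G(\R)$ and set
\[
P_y(g)=\sum_{\gamma\in G(\Q)}\overline{f(\sa(y)^{-1}\gamma g)}.
\]
This is a smooth compactly supported function on $G(\Q)\backslash G(\A)$. It satisfies $\langle\Theta,P_y\rangle=(R(f)\Theta)(\sa(y))$, where $R$ is right translation. For $(n,q)=1$, let $T_n$ be the Hecke operator with eigenvalues $\lambda_\pi(n)$. Unfolding gives
\begin{equation}\label{eq:kernel}
\langle T_nP_y,P_{y'}\rangle=n^{-1/2}\sum_{\substack{\gamma\in M_2(\Z),\ a,d\ge1\\ \det\gamma=n}}F(\gamma)f_\infty(\sa(y')^{-1}\gamma\,\sa(y)).
\end{equation}
For large $y$ this shows that $\|P_y\|^2=\sum_{b\in\Z}F(\sn(b))f_\infty(\sn(b/y))$. The periodic function $F(\sn(b))$ has mean zero, so the sum decays rapidly as $y\to\infty$, by Poisson summation. The same holds as $y\to0$, with $\snb$ in place of $\sn$. Thus $P=\int_0^\infty P_y\,d^\times y$ converges absolutely in $L^2$. Put
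\[
M(s)=\sum_{(n,q)=1}\frac{\langle T_nP,P\rangle}{n^{1/2+s}}\qquad(\real s>1).
\]

\begin{lemma}\label{lem:spec}
The function $M(s)$ extends to an entire function, and
\[
M(0)=\int\omega_\pi\,h(\pi_\infty)\,L(1/2,\pi)^3\,d\pi.
\]
The integral is over the cuspidal and Eisenstein $\pi$ with $\pi_p(f_p)\ne0$ for all $p$. The measure $d\pi$ is counting measure on the former and a constant multiple of $dt$ on the latter.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:fin}(1), only these $\pi$ occur in the spectral expansion of $P$, and all of them have conductor $Q$. For $\Theta\in\pi$ let $\Theta'=R(f)\Theta$. The constant terms of $\Theta'$ along the upper and lower unipotent groups vanish at $\sa(y)$. Indeed, they are unchanged by right translation by $\sn(\widehat\Z)$ and $\snb(\widehat\Z)$ respectively, while the mean of $\Theta'$ over either group is zero by Lemma \ref{lem:fin}(2). So $\Theta'(\sa(y))$ decays rapidly at $0$ and $\infty$, even for Eisenstein series.

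The finite part of $\Theta'$ is the translate of the newvector by $\sa(q)$. If $W'$ is its archimedean part, Hecke's integral gives
\[
\int_0^\infty\Theta'(\sa(y))\,d^\times y=L(1/2,\pi)\int_{\R^\times}W'(y)\,d^\times y.
\]
By Parseval, $\langle T_nP,P\rangle=\int\lambda_\pi(n)\,d\mu(\pi)$, where $d\mu=\omega_\pi h(\pi_\infty)L(1/2,\pi)^2d\pi$ is a finite measure. Repeating the argument with powers of the Casimir operator applied to $f_0$ shows that every power of $|s_\pi|$ is $\mu$-integrable. Now $M(s)=\int L(1/2+s,\pi)\,d\mu(\pi)$. Each $L(1/2+s,\pi)$ is entire, because $Q>1$. It is also polynomially bounded in $s_\pi$, locally uniformly in $s$. The lemma follows.
\end{proof}

In the next section we prove the following bound.

\begin{proposition}\label{prop:M}
We have $M(0)\ll(qT)^{1+\eps}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The integrand in Lemma \ref{lem:spec} is non-negative. Apply Proposition \ref{prop:M} with both values of $\eta$, and use \eqref{eq:omega} and Lemma \ref{lem:arch}(1). This proves the theorem with an extra factor $\min(1,t^2)$ in the integral.

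To remove that factor, fix one of the $O(q^\eps)$ characters $\chi$ and put $J(t)=e^{-t^2}L(1/2+it,\chi)^3$. The $L^2$-norm of $tJ(t)$ is $O(q^{1/2+\eps})$ on the real line, by what we have proved. It is $q^{O(1)}$ on the lines $\imag t=\pm1$. These norms are log-convex in $\imag t$, so $tJ(t)$, and hence $J(t)$, has norm $\ll q^{1/2+O(\eps)}$ on the lines $\imag t=\pm\eps$. By log-convexity again, $J$ satisfies the same bound on the real line.
\end{proof}

\section{Simplifying \texorpdfstring{$M(s)$}{M(s)}}\label{sec:geom}
Integrate \eqref{eq:kernel} over $y'$ and then over $y$, and sum over $n=ad(1-x(\gamma))$. For $\real s>1$ we obtain
\begin{equation}\label{eq:Mgeom}
M(s)=\sum_{a,d\ge1}\frac1{(ad)^{1+s}}\int_0^\infty\sum_{b,c\in\Z}F(\gamma)\,\Phi_s\Big(\frac b{ay},\frac{cy}d\Big)\,d^\times y=M_0(s)+M_1(s),
\end{equation}
where $M_0$ collects the terms with $bc=0$. The sum $M_1$ converges absolutely, since $|bc|\le ad$ on the support.

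\subsection{Two trivial bounds}
Let $\Omega$ be the set of $z$ with $|z|\le2$, $\real z\ge-2\eps$, $|z|\ge\eps/2$ and $|z-1|\ge\eps/2$.

Suppose that $g(n)$ depends only on $(n,q)$. M\"obius inversion gives $\sum g(n)n^{-z}=\zeta(z)\sum_{l\mid q}g_l\,l^{-z}$ with $g_l\ll q^\eps\sup|g|$. The series is therefore $\ll q^{O(\eps)}\sup|g|$ on $\Omega$.

Suppose instead that $g$ is smooth on $[0,1]$. The identity
\[
\int_0^1g(b)b^{z-1}\,db=\int_{1/T}^1g(b)b^{z-1}\,db+\frac{g(1/T)}{zT^z}-\frac1z\int_0^{1/T}g'(b)b^z\,db
\]
continues the left side to $\real z>-1$. It shows that the left side is $\ll T^{O(\eps)}\sup(|g|+|g'|/T)$ on $\Omega$.

For the trivial character $\psi_0$, the value $F_{\psi_0}(\gamma)$ depends only on the greatest common divisors of $q$ with the entries of $\gamma$. Applying the two remarks in each variable, we continue $Z_{\psi_0}$ and $H_{\psi_0}$ and find that
\begin{equation}\label{eq:trivial}
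Z_{\psi_0}(w,z)\ll q^{1+O(\eps)},\qquad H_{\psi_0}(s,z)\ll T^{1+O(\eps)}\qquad(w,z\in\Omega,\ |s|\le1).
\end{equation}

\subsection{The terms with \texorpdfstring{$bc=0$}{bc=0}}
Put
\[
S_1(y)=\sum_{b\in\Z}F(\sn(b))\Phi(b/y,0),\qquad S_2(y)=\sum_{c\in\Z}F(\snb(c))\Phi(0,c/y).
\]
Both equal $S_0=F(1)\Phi(0,0)\ll q^{1+\eps}T$ for $y\le1$, and both decay rapidly as $y\to\infty$. Let $S_j^*=\int_1^\infty S_j(y)\,d^\times y$. The terms with $bc=0$ in the inner sum of \eqref{eq:Mgeom} vanish unless $(ad,q)=1$, and then they add up to $S_1(ay)+S_2(d/y)-S_0$. Hence
\[
M_0(s)=\sum_{(ad,q)=1}\frac{S_1^*+S_2^*-S_0\log(ad)}{(ad)^{1+s}},
\]
which continues meromorphically, with no pole other than $s=0$. For $\real z>1$,
\[
\int_1^\infty S_1(y)y^{-z}\,d^\times y-\frac{S_0}z=\int_0^\infty(S_1(y)-S_0)y^{-z}\,d^\times y=\sum_{b\ge1}\frac{F(\sn(b))}{b^z}\int_\R\Phi(u,0)|u|^{z-1}\,du.
\]
So $S_1^*$ is the mean of the continuation of the right side over the circle $|z|=\eps$. The two trivial bounds give $S_1^*\ll(qT)^{1+O(\eps)}$, and likewise for $S_2^*$. Therefore
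\begin{equation}\label{eq:M0}
M_0(s)\ll(qT)^{1+O(\eps)}\qquad(|s|=\eps).
\end{equation}

\subsection{The remaining terms}
For $b,c\ge1$ and any two signs, the integral $\int_0^\infty\Phi_s(\pm b/(ay),\pm cy/d)\,d^\times y$ is a function of $bc/ad$. Its Mellin transform is $\int_0^\infty\int_0^\infty\Phi_s(\pm u,\pm u')(uu')^{z-1}\,du\,du'$. Mellin inversion and the expansion $F=\sum_\psi F_\psi$ give
\[
M_1(s)=\frac1{2\pi i}\int_{(z_0)}\Lambda(s,z)\,dz,\qquad \Lambda(s,z)=\sum_{\psi\bmod q}H_\psi(s,z)Z_\psi(1+s-z,z),
\]
for $1<z_0<\real s$. The integrand decays rapidly in vertical strips. By \eqref{eq:Zfactor}, its only poles in $0<\real z<1+\real s$ are at $z=1$ and $z=s$, and they come from $\psi_0$.

Move the contour to $\real z=1/2$, crossing $z=1$. Then continue in $s$ across the line $\real s=1/2$, so that the pole at $z=s$ crosses the contour from right to left. For $0<|s|\le\eps$ we obtain
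\begin{equation}\label{eq:motohashi}
M(s)-\frac1{2\pi i}\int_{(1/2)}\Lambda(s,z)\,dz=M_0(s)+\Big(\Res_{z=1}-\Res_{z=s}\Big)H_{\psi_0}(s,z)Z_{\psi_0}(1+s-z,z).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:M}]
For $|s|=\eps$, write the residues in \eqref{eq:motohashi} as integrals over circles of radius $\eps/2$. On these circles $z$ and $1+s-z$ lie in $\Omega$. By \eqref{eq:trivial} and \eqref{eq:M0}, the right side of \eqref{eq:motohashi} is $\ll(qT)^{1+O(\eps)}$. The left side is holomorphic for $|s|\le\eps$, so it satisfies the same bound at $s=0$.

It remains to bound $\int|\Lambda(0,1/2+it)|\,dt$. By part (3) of Lemmas \ref{lem:fin} and \ref{lem:arch}, a dyadic range $1+|t|\asymp X\ll T^{1+\eps}$ contributes $\ll(T/X)^{1/2}qX(qT)^{O(\eps)}\ll(qT)^{1+O(\eps)}$. For $|t|>T^{1+\eps}$, integration by parts in $b$ and Lemma \ref{lem:arch}(2) give $H_\psi(0,1/2+it)\ll T(T/|t|)^j\ll T|t|^{-3}$, with $j$ large. This range contributes $O(q^{1+\eps}T)$.
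\end{proof}

\section{Bounds on the \texorpdfstring{$p$}{p}-adic weights}\label{sec:padic}
Fix $p\mid Q$, and write $\sigma=\sigma_p$, $\alpha=\alpha_p$, $k=\lceil\alpha/2\rceil$, $k'=\lfloor\alpha/2\rfloor$ and $K=\GL_2(\Z_p)$. We take Kirillov models with respect to $\theta=e_{p^k}$.

\subsection{Warming up}
Let $v=\sigma(\sa(p^k))W_0$. In our model $v=1_{\Z_p^\times}$. It is fixed by
\[
\Gamma=\{g\in K:\ p^k\mid b,\ p^{k'}\mid c\},
\]
and it satisfies
\begin{equation}\label{eq:new}
\E_{u\in p^{k-1}\Z_p}\sigma(\sn(u))v=0,\qquad \E_{u\in p^{k'-1}\Z_p}\sigma(\snb(u))v=0.
\end{equation}
The first identity is clear in the model. The second follows by conjugating with $\mat0{p^k}{p^{k'}}0$, of which $v$ is an eigenvector. Let $\rho$ be the representation of $K$ generated by $v$. It factors through $\GL_2(\Z/p^k\Z)$.

\begin{lemma}\label{lem:type}
The representation $\rho$ is irreducible, has dimension at most $(2k+1)p^k$, and occurs in every member of $\sigma[0]$. If an irreducible unitary representation $\pi_p$ of $G(\Q_p)$ contains $\rho$, then it does so once, it is generic of conductor $p^\alpha$, and $v$ maps to a multiple of $\pi_p(\sa(p^k))W_0$.
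\end{lemma}

\begin{proof}
Let $v'\ne0$ be the image of $v$ under a $K$-map $\rho\to\pi_p$. Then $v'$ is fixed by $\Gamma$ and satisfies \eqref{eq:new}. So $\pi_p$ is not one-dimensional, and its conductor divides $p^\alpha$. In the Kirillov model, $v'$ is invariant under $\Z_p^\times$, supported in $\Z_p$, and zero on $p\Z_p$. It is thus a multiple of $1_{\Z_p^\times}$. Hence $\dim\operatorname{Hom}_K(\rho,\pi_p)\le1$, and taking $\pi_p=\sigma$ shows that $\rho$ is irreducible.

If the conductor of $\pi_p$ were less than $p^\alpha$, then $\pi_p(\sa(p^k))W_0$ would be fixed by $\snb(p^{k'-1}\Z_p)$. By \eqref{eq:new} it would be orthogonal to $v'$, which is impossible because it equals $1$ on $\Z_p^\times$. Next, $\rho$ does not factor through the determinant, so it occurs throughout $\sigma[0]$ by Section \ref{sec:local}.

Finally, decompose $\rho$ under $\sa(\Z_p^\times)$ according to characters $\chi$ modulo $p^k$. Viewed in $\sigma\otimes\chi^{-1}$, the $\chi$-eigenspace is fixed by a conjugate of $K_1(p^{2k})$. Its dimension is therefore at most $2k+1$.
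\end{proof}

Define $\phi(g)=\langle\sigma(g)v,v\rangle$ for $g\in K$, and $\phi=0$ on the rest of $M_2(\Z_p)$. Then $|\phi|\le1$. Since $\phi$ is invariant under $\Gamma$, it depends only on the first column of $g$ modulo $p^{k'}$ and the second column modulo $p^k$.

A \emph{cell} $\cC$ is the set of matrices in $M_2(\Z_p)$ whose four entries have prescribed finite valuations. We consider only cells that meet $K$, so that either $a,d$ are units or $b,c$ are units. Put
\[
i=\ord(ac),\qquad j=\ord(bd).
\]
There are at most two cells for each pair $(i,j)$. On each of them $\ord x(g)=\pm(i+j)$, and the unit part of $x(g)$ is uniformly distributed. For a character $\psi$ of $\Z_p^\times$, extended by $\psi(p)=1$, set
\[
I(\cC,\psi)=\E_{g\in\cC}\psi(x(g))\phi(g).
\]
The goal of this section is the following estimate.

\begin{proposition}\label{prop:I}
Let $\psi$ have conductor $p^\beta$ with $\beta\ge1$. Then $I(\cC,\psi)=0$ unless
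\begin{equation}\label{eq:ij}
i=k'-\beta,\qquad j=k-\beta,
\end{equation}
and in that case
\begin{equation}\label{eq:Ibound}
I(\cC,\psi)\ll p^{(i+j)/2-\beta+\vartheta(\psi)}.
\end{equation}
Here $\vartheta(\psi)$ is an integer with $0\le\vartheta(\psi)\le\beta/3$. The characters with given $\beta$ and $\vartheta$ lie in at most two cosets of the group of characters modulo $p^{\beta-\vartheta}$.
\end{proposition}

We begin with the vanishing. Suppose that $j+\beta>k$. Multiply an entry of valuation $j$ in the second column by a unit $u\equiv1\pmod{p^{\beta-1}}$. This preserves $\cC$ and $\phi$, and multiplies $\psi(x)$ by $\psi(u)^{\pm1}$, so $I=0$. Suppose that $j+\beta<k$. Then $g\mapsto g\,\sn(u)$ with $u\in p^{k-1}\Z_p$ multiplies $b$ and $d$ by elements of $1+p^\beta\Z_p$. This preserves $\cC$ and $\psi(x)$, so $I=0$ by \eqref{eq:new}. The first column is treated in the same way, using $\snb$. We assume \eqref{eq:ij} from now on. In particular $i+j=\alpha-2\beta$.

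\subsection{Localized vectors}
Given $m\ge1$, write $v=\sum_yv_y$, where $y$ runs over the units modulo $p^m$ and $v_y=1_{y+p^m\Z_p}$. These vectors are orthogonal, and $\|v_y\|^2=1/\varphi(p^m)$.

\begin{lemma}\label{lem:eigen}
Suppose that $1\le m\le\alpha/3$, and let
\[
U=\{g\in K:\ a\equiv d\equiv1\ (\mathrm{mod}\ p^m),\ \ p^{k-m}\mid b,\ \ p^{k'-m}\mid c\}.
\]
There exists $D\in\Z_p$ such that
\[
\sigma(g)v_y=e_{p^k}(yb)\,e_{p^{k'}}(Dc/y)\,v_y\qquad\text{for all $g\in U$ and all $y$}.
\]
\end{lemma}

\begin{proof}
Since $(k-m)+(k'-m)\ge m$, the set $U$ is a group. The map $g\mapsto(b\bmod p^k,\ c\bmod p^{k'})$ is a homomorphism from $U$ to an abelian group, and its kernel lies in $\Gamma$. The span of $\sigma(U)v$ therefore has a basis of $U$-eigenvectors, each fixed by $\sa(1+p^m\Z_p)$.

This span contains $v_1$, which is the projection of $v$ to the space on which $\sn(b)$ acts by $e_{p^k}(b)$ for $b\in p^{k-m}\Z_p$. So one of the $U$-eigenvectors lies in that space. It is supported on $1+p^m\Z_p$ and is constant there, so it is a multiple of $v_1$. This proves the lemma for $y=1$. The general case follows from $v_y=\sigma(\sa(1/y))v_1$.
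\end{proof}

\begin{lemma}\label{lem:bessel}
Suppose that $1\le r\le m\le\alpha/3$ and $m+r\le k$. For $g\in K$ and any unit $y_0$,
\[
\sum_{\substack{y\bmod p^m\\ y\equiv y_0\bmod p^r}}|\langle\sigma(g)v_y,v\rangle|^2\le\frac1{\varphi(p^m)\varphi(p^r)}.
\]
\end{lemma}

\begin{proof}
The principal congruence subgroup of level $p^{k-r}$ lies in $U$. By Lemma \ref{lem:eigen} it acts on all these $v_y$ by the same character. As it is normal in $K$, the vectors $\sigma(g)v_y$ lie in a single eigenspace of $\sn(p^{k-r}\Z_p)$. They are therefore supported in a single coset of $p^r\Z_p$. The restriction of $v$ to that coset has squared norm at most $1/\varphi(p^r)$. Now apply Bessel's inequality.
\end{proof}

\subsection{Bounds for \texorpdfstring{$\beta\ge2$}{beta at least 2}}
Take $r=\lfloor\beta/2\rfloor$ and $m=\lceil\beta/2\rceil$. Then $m\le2\beta/3\le\alpha/3$ and $m+r=\beta\le k$, so both lemmas apply. Let $u\in p^{j+r}\Z_p=p^{k-m}\Z_p$ and $u'\in p^{i+r}\Z_p=p^{k'-m}\Z_p$. Right multiplication by $\sn(u)\snb(u')\in U$ preserves $\cC$ and its measure, and
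\[
\frac{x(g\,\sn(u)\snb(u'))}{x(g)}=\frac{1+ua/b}{1+uc/d}\cdot\frac{1+u'd/c+uu'}{1+u'b/a+uu'}.
\]
The terms $ua/b$, $uc/d$, $u'd/c$ and $u'b/a$ lie in $p^r\Z_p$. So the two terms $uu'$ may be deleted modulo $p^{3r}$, and $3r\ge\beta$. Averaging over $u,u'$ and using Lemma \ref{lem:eigen}, we get
\begin{equation}\label{eq:IG}
|I(\cC,\psi)|\le\E_{g\in\cC}1_K(g)\sum_{y\bmod p^m}|G_1G_2|\,|\langle\sigma(g)v_y,v\rangle|,
\end{equation}
where
\[
G_1=\E_u\psi\Big(\frac{1+ua/b}{1+uc/d}\Big)e_{p^k}(yu),\qquad
G_2=\E_{u'}\psi\Big(\frac{1+u'd/c}{1+u'b/a}\Big)e_{p^{k'}}(Du'/y).
\]

There is a unit $\ell$ with $\psi(1+z)=e_{p^\beta}(\ell z)$ for $z\in p^m\Z_p$. For odd $p$ we choose it so that $\psi(1+z)=e_{p^\beta}(\ell(z-z^2/2))$ for all $z\in p^r\Z_p$. This is possible because $1+z\mapsto z-z^2/2$ is an isomorphism from $(1+p^r\Z_p)/(1+p^\beta\Z_p)$ to $p^r\Z_p/p^\beta\Z_p$. Introduce the units $\delta=ad-bc$, $B_1=bd/p^j$ and $B_2=ac/p^i$, and put
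\[
A_1=y+\ell\delta/B_1,\qquad A_2=D/y+\ell\delta/B_2.
\]
Translating $u$ by $p^{j+m}\Z_p$ and $u'$ by $p^{i+m}\Z_p$ shows that $G_1G_2=0$ unless
\begin{equation}\label{eq:stat}
A_1\equiv A_2\equiv0\pmod{p^r}.
\end{equation}
For odd $p$, the substitutions $u=p^{j+r}t$ and $u'=p^{i+r}t$ give more precisely
\begin{equation}\label{eq:gauss}
G_l=\E_{t\in\Z_p}e_{p^m}(A_lt)\,e_{p^{m-r}}\Big(-\frac{\ell\delta(ad+bc)}{2B_l^2}\,t^2\Big)\qquad(l=1,2).
\end{equation}
Given $g$, the congruences \eqref{eq:stat} determine $y$ modulo $p^r$. Eliminating $y$, and using $\delta^2/abcd=(1-x)^2/x$, we see that they also force
\begin{equation}\label{eq:quad}
\ell^2p^{i+j}\,\frac{(1-x)^2}x\equiv D\pmod{p^r}.
\end{equation}
To count the solutions we use the identity
\begin{equation}\label{eq:diff}
\frac{(1-x)^2}x-\frac{(1-x_0)^2}{x_0}=\frac{(x-x_0)(xx_0-1)}{xx_0}.
\end{equation}

\emph{The terms with $p\nmid ad+bc$.} Here $G_1G_2\ll p^{r-m}$. For odd $p$ this follows from \eqref{eq:gauss}, and for $p=2$ it is trivial since $m-r\le1$. By Cauchy--Schwarz and Lemma \ref{lem:bessel}, the sum of $|\langle\sigma(g)v_y,v\rangle|$ over $y$ in a class modulo $p^r$ is at most $1/\varphi(p^r)$.

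Finally, \eqref{eq:quad} holds with probability $O(p^{-r})$. Indeed, let $x$ and $x_0$ be solutions. If $i+j\ge1$, then \eqref{eq:diff} gives $x/x_0\equiv1\pmod{p^r}$. If $i=j=0$, then $x_0\not\equiv\pm1\pmod p$. So $p$ does not divide both $x-x_0$ and $xx_0-1$, and $x\equiv x_0^{\pm1}\pmod{p^r}$.

These terms therefore contribute $\ll p^{r-m}\cdot p^{-r}\cdot p^{-r}=p^{-\beta}$ to \eqref{eq:IG}, which is acceptable.

\emph{The terms with $p\mid ad+bc$.} Since $ad-bc$ is a unit, these occur only when $p$ is odd and $i=j=0$, so that $\beta=k=k'$. In this situation we define
\[
\Delta=D+4\ell^2,\qquad \vartheta(\psi)=\min(\ord\Delta,\lfloor k/3\rfloor).
\]
In every other situation we set $\vartheta(\psi)=0$. The congruence $\Delta\equiv0\pmod{p^\vartheta}$ allows at most two classes of units $\ell$ modulo $p^\vartheta$. Each class determines $\psi$ on $1+p^{k-\vartheta}\Z_p$. This proves the assertion about cosets in Proposition \ref{prop:I}.

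The quadratic terms in \eqref{eq:gauss} are now trivial. Hence $G_1G_2=0$ unless \eqref{eq:stat} and \eqref{eq:quad} hold modulo $p^m$. At most one $y$ survives, and for it Lemma \ref{lem:bessel} gives $\langle\sigma(g)v_y,v\rangle\ll p^{-k/2}$. The conditions on $x$ are
\[
x\equiv-1\pmod p,\qquad \ell^2(1+x)^2/x\equiv\Delta\pmod{p^m}.
\]
Let $x_0$ be a solution with $n=\ord(1+x_0)$ minimal. If $2n\ge m$, then $p^m\mid\Delta$, and the solutions have probability $O(p^{-\lceil m/2\rceil})$. If $2n<m$, then $\ord\Delta=2n$. In this case $(xx_0-1)-x_0(x-x_0)=x_0^2-1$ has valuation $n$, so \eqref{eq:diff} shows that every solution satisfies $x\equiv x_0^{\pm1}\pmod{p^{m-n}}$. In both cases the probability is
\[
\ll\min\big(p^{-\lceil m/2\rceil},\ p^{\ord\Delta-m}\big).
\]
We have $m\ge k/2$. We also have $k/2-\lceil m/2\rceil\le\lfloor k/3\rfloor$: for $k\ge8$ this follows from $k/4\le(k-2)/3$, and for $k=2,\dots,7$ the left side is $0,\frac12,1,\frac12,1,\frac32$. So the probability is $\ll p^{\vartheta(\psi)-k/2}$, and these terms contribute $\ll p^{\vartheta(\psi)-k}$. This proves \eqref{eq:Ibound} for $\beta\ge2$.

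\subsection{The small range, \texorpdfstring{$\beta=1$}{beta=1}}
We must show that $I\ll p^{\alpha/2-2}$. This is trivial for $\alpha\ge4$.

If $\alpha=3$, then $k=2$, $i=0$ and $j=1$. Write $g=g_0\,\sn(pu)$, where $g_0\in K$ has a zero in place of the non-unit entry of $g$. Then $u$ is uniformly distributed in $\Z_p^\times$, independently of $g_0$. Moreover $\psi(x(g))$ equals $\psi(u)^{\pm1}$ times a function of $g_0$ of modulus $1$. The vector $\E_u\psi(u)^{\pm1}\sigma(\sn(pu))v$ is the function $v(y)\E_u\psi(u)^{\pm1}e_p(uy)$, which has norm $\sqrt p/(p-1)$. Hence $I\ll p^{-1/2}$.

\subsection{Estimates from algebraic geometry}\label{sec:AG}
There remains the case $\beta=1$, $\alpha=2$, $i=j=0$, in which we need $I\ll p^{-1}$. Now $p$ is odd, and $\rho$ is an irreducible representation of $\GL_2(\Fp)$ of dimension greater than one. By the character table \cite[\S5.2]{FH}, there are an algebra $L=\Fp\times\Fp$ or $\mathbb F_{p^2}$, a character $\xi$ of $L^\times$, and a sign, such that
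\[
\Tr\rho(g)=\pm\sum_{\substack{t\in L^\times\\ \Tr t=\Tr g,\ \Nm t=\det g}}\xi(t)
\]
for all non-scalar $g$. For a twist of the Steinberg representation one must subtract a character of $\det g$, which will not affect the next formula.

Take $m=1$ in the definition of $v_y$. The space in $\rho$ on which $\sn(u)$ acts by $e_p(u)$ is the line through $v_1$. So if $g$ has $c=1$, then
\[
(p-1)\langle\rho(g)v_1,v_1\rangle=\frac1p\sum_{u\in\Fp}e_p(-u)\Tr\rho(g\,\sn(u))=\pm\frac1p\sum_{\Nm t=\det g}\xi(t)e_p(a+d-\Tr t).
\]
Apply this to $\sa(y_1)\mat1x11\mat100{y_2}$ and sum over $y_1,y_2\in\Fp^\times$. For $x\ne1$ we obtain
\[
\phi\mat1x11=\frac{\pm1}{p(p-1)}\sum_{y_1,y_2}\ \sum_{\Nm t=(1-x)y_1y_2}\xi(t)e_p(y_1+y_2-\Tr t).
\]
By diagonal invariance, $I=(p-1)^{-1}\sum_{x\ne0,1}\psi(x)\phi\mat1x11$. Insert $\psi(x)=\tau^{-1}\sum_{u\ne0}\overline\psi(u)e_p(-ux)$, where $\tau$ is a Gauss sum of modulus $\sqrt p$. The right side vanishes at $x=0$, so we may include that term. Substituting $y_3=u(1-x)$ gives
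\[
I=\frac{\pm1}{\tau p(p-1)^2}\sum_{Y\in\Fp^\times}\mathrm{Kl}(Y)\,\mathrm{Hyp}(Y),
\]
where
\[
\mathrm{Kl}(Y)=\sum_{\Nm t=Y}\xi(t)e_p(-\Tr t),\qquad
\mathrm{Hyp}(Y)=\sum_{y_1y_2y_3=Yu}\overline\psi(u)e_p(y_1+y_2+y_3-u).
\]

Up to sign, both are trace functions of lisse sheaves on $\mathbb G_m$ that are tame at $0$ and have slopes at most $1/2$ at $\infty$. The first sheaf has rank $2$ and is pure of weight $1$ \cite[4.1.1, 8.8.5, 8.8.6]{Katz88}. The second has rank $3$, is pure of weight $3$, and is geometrically irreducible, because $\psi\ne1$ \cite[Thm.\ 8.4.2]{Katz90}. An irreducible sheaf of rank $3$ has no non-zero map to a sheaf of rank $2$, so the tensor product has $H_c^2=0$. By the Euler--Poincar\'e formula, $\dim H_c^1\le3$. Deligne's theorem \cite[Thm.\ 3.3.1]{Deligne} now bounds the sum over $Y$ by $3p^{5/2}$. Thus $I\ll p^{-1}$, and Proposition \ref{prop:I} is proved. \qed

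\section{Proof of Lemma \ref{lem:fin}}
For each $p\mid q$ take $F_p=\dim(\rho)\,\overline\phi$, in the notation of Section \ref{sec:padic}. The bound $|F|\ll q^{1+\eps}$ and part (1) follow from Lemma \ref{lem:type} and Schur orthogonality. Part (2) follows from \eqref{eq:new}.

For part (3), let $\psi=\prod_p\psi_p$, and let $\cC_p$ be the cell of $\gamma$ at $p$. Diagonal invariance gives $|F_\psi(\gamma)|=\prod_p\dim(\rho_p)|I(\cC_p,\psi_p)|$. If $\psi_p$ has conductor $p^{\beta_p}$, then
\[
\sum_{\cC}p^{-(i+j)/2}|I(\cC,\psi_p)|\ll p^{\vartheta(\psi_p)-\beta_p}.
\]
This follows from Proposition \ref{prop:I} when $\beta_p\ge1$, and from $|I|\le1$ when $\beta_p=0$. Put $q_1=\prod p^{\beta_p}$ and $q_2=\prod p^{\beta_p-\vartheta(\psi_p)}$, so that $q_2\mid q_1$ and $q_1^2\mid q_2^3$. Let $\psi^*$ be the primitive character modulo $q_1$ that induces $\psi$. By \eqref{eq:Zfactor},
\[
Z_\psi(1/2-it,1/2+it)\ll\frac{q^{1+\eps}}{q_2}\,|L(1/2+it,\psi^*)|^4.
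\]
There are $O(q^\eps)$ pairs $(q_1,q_2)$. For each pair, the characters $\psi^*$ lie in $O(q^\eps)$ cosets of the group of characters modulo $q_2$. By Theorem \ref{thm:coset}, each coset contributes $\ll(qX)^{1+O(\eps)}$. \qed

\section{Proof of Lemma \ref{lem:arch}}\label{sec:arch}
\subsection{The construction}
Let $\delta_1>0$ be a small absolute constant. Fix a non-zero real Schwartz function $w$ whose Fourier transform is supported in $[-\delta_1,\delta_1]$. Put
\[
V(y)=(y/T)^2\,w(\tilde y),\qquad \tilde y=(y-T)/\sqrt T.
\]
Since $y/T=1+\tilde y/\sqrt T$, we have $\|V\|^2\asymp T^{-1/2}$ in $L^2(d^\times y)$. Also $V(y)=\int\widehat V(u)e^{iuy}\,du$, where $\widehat V$ is $O(\sqrt T)$ and is supported in $|u|\le\delta_1/\sqrt T$.

Let $X=\mat01\eta0$, and let $\delta_2>0$ be sufficiently small in terms of $w$. Define three measures on $G(\R)$, each of total variation $O(1)$:
\begin{itemize}
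\item $\nu_1$ is the image of $\widehat V(u)\,du$ under $u\mapsto\sn(u)$;
\item $\nu_2$ is the image of $\delta_2^{-1}e^{-2iTr}\,dr$ on $[0,\delta_2]$ under $r\mapsto\exp(rX)$;
\item $\nu_3$ is a smooth probability density supported within distance $\delta_2/T$ of the identity, whose derivatives of order $j$ have $L^1$-norm $O(T^j)$.
\end{itemize}
We take $f_0=T^{1/4}\,\nu_1*\nu_2*\nu_3$. Then
\begin{equation}\label{eq:finfty}
f_\infty=T^{1/2}\,\nu_1*\nu_2*\nu_4,\qquad \nu_4=\nu_3*\nu_3^**\nu_2^**\nu_1^*.
\end{equation}
The support condition holds when $\delta_1$ and $\delta_2$ are small.

\subsection{Part (1)}
Use the Kirillov model with $\theta(u)=e^{iu}$. The elements $E=\mat0100$ and $A=\frac12\mat100{-1}$ act by $iy$ and $y\partial_y$. With $E'=\mat0010$, the Casimir element $A^2-A+EE'$ acts by $s_\pi^2-1/4$. Solving for $E'$ and using $\eta s_\pi^2=-|s_\pi|^2$, we find that $X=E+\eta E'$ satisfies
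\[
X-2iT=\frac iy\Big((y-T)^2+|s_\pi|^2-T^2+\eta\big(y\partial_y-\tfrac12\big)^2\Big).
\]
These formulas hold on $C_c^\infty(\R^\times)$. They extend to $V$ by truncation, because $V$ is a Schwartz function with a double zero at $0$.

Each of $(X-2iT)V$, $EV/T$ and $AV/T$ is $\ll|y/T|(1+|\tilde y|)^{-2}$, and so has norm $O(\|V\|)$. As $X,E,A$ span the Lie algebra, it follows that $\pi_\infty(\nu_2)^*V$ and $\pi_\infty(\nu_3)^*V$ are within $O(\delta_2\|V\|)$ of $V$. Both operators have norm at most $1$.

Now $\pi_\infty(\nu_1)$ is multiplication by $V$. Hence $\int\pi_\infty(f_0)W\,d^\times y=T^{1/4}\langle\pi_\infty(\nu_2*\nu_3)W,V\rangle$, and
\[
h(\pi_\infty)=T^{1/2}\|\pi_\infty(\nu_3)^*\pi_\infty(\nu_2)^*V\|^2\gg T^{1/2}\|V\|^2\gg1.
\]

\subsection{Part (2)}
Let $\nu_0$ be the image of $d^\times y$ on $(0,\infty)$ under $\sa$. For small $u$ and $r$, the map $(y,u,r)\mapsto\sa(y)\sn(u)\exp(rX)$ is injective. Its Jacobian with respect to Haar measure is independent of $y$ and is $\asymp1$, since $A,E,X$ form a basis. So $\nu_0*\nu_1*\nu_2$ has a density that is $O(\sqrt T)$.

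The derivatives of $\nu_4$ of order $j$ have $L^1$-norm $O(T^j)$. By \eqref{eq:finfty}, the left-invariant derivatives of $\nu_0*f_\infty$ of order $j$ are $O(T^{1+j})$. This suffices, because $\Phi(b,c)=(\nu_0*f_\infty)\mat1bc1$.

\subsection{Part (3)}
Let $z=1/2+it$ and $\lambda_0=(T(2+|t|))^{-3}$. By part (2), the region $|bc|<\lambda_0$ contributes $\ll T\lambda_0^{1/3}\le(1+|t|)^{-1}$ to $H_\psi(0,z)$. In the coordinates $g=\sa(y)\mat1bc1$, Haar measure is $(1-bc)^{-2}\,d^\times y\,db\,dc$. The rest of $H_\psi(0,z)$ is therefore
\[
\int_{|x|\ge\lambda_0}f_\infty(g)\,(1-x)\,\psi(\sgn x)\,|x|^{-1/2+it}\,dg,\qquad x=x(g).
\]
Split this into $O(\log(1/\lambda_0))$ ranges $\lambda\le|x|<2\lambda$. By \eqref{eq:finfty}, it suffices to show that
\begin{equation}\label{eq:vdc}
\int_{\substack{0\le r\le\delta_2\\ \lambda\le|x|<2\lambda}}(1-x)\,\psi(\sgn x)\,|x|^{-1/2}\,e^{i(t\log|x|-2Tr)}\,dr\ll(1+|t|)^{-1/2},
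\end{equation}
where $x=x(g_1\exp(rX)g_2)$, uniformly for $g_1,g_2\in\SL_2(\R)$ near the identity.

The matrix $g(r)=g_1\exp(rX)g_2$ is close to the identity, $g'(r)$ is close to $X$, and $g''=\eta g$. So $b$ and $c$ are small and monotonic, with $|b'|,|c'|\asymp1$. In particular, the set on which $|x|<2\lambda$ has measure $O(\lambda^{1/2})$, which gives \eqref{eq:vdc} for $|t|\le1$. Moreover
\[
-(\log|x|)''=\Big(\frac{b'}b\Big)^2+\Big(\frac{c'}c\Big)^2-\Big(\frac{a'}a\Big)^2-\Big(\frac{d'}d\Big)^2\gg\frac1{|x|}.
\]
Thus $\log|x|$ is concave on each of the at most three intervals cut out by the zeros of $bc$. The domain in \eqref{eq:vdc} consequently consists of $O(1)$ intervals on which the amplitude is monotonic and $O(\lambda^{-1/2})$. On each of them the second derivative of the phase has size $\gg|t|/\lambda$. The second derivative test gives the bound $O(|t|^{-1/2})$. This proves \eqref{eq:vdc} and Lemma \ref{lem:arch}, and completes the proof of Theorem \ref{thm:main}. \qed

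\end{document}
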